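# Binary trees, wheels, and polynomial identity testing: a short proof of a theorem of Černý and Seppelt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Černý and Seppelt proved that homomorphism indistinguishability over some CMSO₂-definable graph class of bounded treewidth is logspace equivalent to polynomial identity testing and to equivalence of multiplicity tree automata. We give a short proof from first principles. The class consists of the binary trees with every arc replaced by a five-spoked wheel, so it is also planar and of treewidth at most 3. The same method gives their two $\mathrm{C_=L}$-completeness theorems.

## 1. Introduction

Let $\hom(F,G)$ be the number of homomorphisms from $F$ to $G$. Write $G\equiv_{\mathcal F}H$ if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. The problem $\mathrm{HomInd}(\mathcal F)$ asks whether two given graphs satisfy this relation.

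Seppelt [10] showed that $\mathrm{HomInd}(\mathcal F)$ is in coRP for every CMSO₂-definable class $\mathcal F$ of bounded treewidth. Marušić and Worrell [8] showed that equivalence of multiplicity tree automata (MTAs) is logspace equivalent to polynomial identity testing (PIT). The main theorem of Černý and Seppelt joins these results.

**Theorem 1** ([4, Theorem 1.1]). *There is a CMSO₂-definable graph class $\mathcal F$ of bounded treewidth such that $\mathrm{HomInd}(\mathcal F)$, MTA equivalence and PIT are logspace many-one interreducible.*

**The previous proof.** The only proof we know is the original one. Besides the theorem of [8], it has four stages.

1. It quotes a normal form from [1, 8]: pairs of layered, subtraction-free circuits in which sums and products alternate.
2. It encodes these circuits as digraphs with six vertex colours, using separate gadgets for sums and products.
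3. It removes colours and directions with gadgets made of pairwise homomorphically incomparable Kneser graphs. The effect on homomorphism counts is quoted from Böker, Chen, Grohe and Rattan [3].
4. It reduces $\mathrm{HomInd}(\mathcal F)$ to MTA equivalence using Courcelle's recognisability theorem [6], normalised tree decompositions and an algebra of labelled graphs.

**What is new.** Two elementary observations replace these stages.

* One sum over four sign pairs performs multiplication, handles subtraction, and cancels every tree of the wrong shape (Lemma 3). No colours are needed, even for the root or the leaves. This replaces stages 1 and 2.
* In a layered digraph, a six-vertex wheel is enough to encode an arc (Lemma 4). This replaces stage 3.

Homomorphism counts from the resulting class obey a one-line recursion, which is already an MTA. This replaces stage 4.

The proof also gives a little more than Theorem 1. Our class consists of planar graphs of treewidth at most 3, and homomorphism indistinguishability of directed multigraphs over uncoloured binary trees is itself equivalent to PIT. We neither use nor reprove the upper bounds of [4] for arbitrary recognisable classes.

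**What is borrowed.** Reading a circuit's value off one tree-shaped pattern is an idea of [8, 4]. Replacing arcs by a gadget is classical [7, Section 4.4]. Lemma 2 is the Kronecker substitution of [1, Proposition 2.2]. Lemma 7 is the argument of [8], with the height bound of Seidl [9]. We prove both lemmas, so our proof of Theorem 1 rests on no cited result.

## 2. Definitions and the class

*Graphs* are finite, simple and undirected. *Digraphs* may have parallel arcs. Their homomorphisms map vertices to vertices and arcs to arcs, preserving heads and tails. A digraph is *layered* if its vertices are divided into numbered layers so that every arc goes from some layer $h$ to layer $h-1$.

Rooted trees are directed away from the root, so they are layered. A *binary tree* is a rooted tree in which every vertex has at most two children. Let $\mathcal B$ be the class of binary trees. The *perfect* tree $B_0$ is a single vertex, and $B_{h+1}$ is a root with two copies of $B_h$ below it.

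A *circuit* is an acyclic network of gates with a designated output. Input gates are $0$, $1$ or variables, and have depth $0$. Every other gate applies $+$, $-$ or $\times$ to two gates. PIT asks whether the output is the zero polynomial.

An *MTA* consists of a finite set of states, a ranked alphabet, rational final weights $\eta(q)$, and rational weights $w(\sigma;q_1,\dots,q_r;q)$ for each symbol $\sigma$ of arity $r$. For a term $t=\sigma(t_1,\dots,t_r)$ put
$$\mu_t(q)=\sum_{q_1,\dots,q_r}w(\sigma;q_1,\dots,q_r;q)\prod_{l=1}^r\mu_{t_l}(q_l).$$
The *value* of $t$ is $\eta\cdot\mu_t$. Two MTAs over the same alphabet are *equivalent* if they give every term the same value. Weights are listed with their indices, as fractions of binary integers.

**The construction.** For a layered digraph $D$, define a graph $W(D)$ as follows. Start with the vertices of $D$, which we call *old*. For each arc $e\colon x\to y$:

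* add a 5-cycle $R_e$ through $y$ and four *new* vertices;
* join $x$ to all five vertices of $R_e$.

Thus $e$ becomes a wheel with hub $x$ and rim $R_e$. Parallel arcs share the spoke $xy$. Our class is
$$\mathcal F=\{W(T):T\in\mathcal B\}.$$

**Width.** Each graph in $\mathcal F$ is built from one vertex by repeatedly attaching a wheel at a single vertex. Wheels are planar and have treewidth 3. Hence the graphs in $\mathcal F$ are planar and have treewidth at most 3.

**Definability.** A graph $F$ is in $\mathcal F$ if and only if there are $X\subseteq V(F)$ and a root in $X$ such that:

1. $F[X]$ is a tree in which every vertex has at most two children.
2. Every component of $F-X$ is a path $p_1p_2p_3p_4$ whose edges to $X$ are exactly $xp_1,\dots,xp_4,yp_1,yp_4$, for some parent–child pair $(x,y)$.
3. Every parent–child pair has exactly one such component.

Connectivity and being a tree are expressible in monadic second-order logic. So is "$x$ is the parent of $y$": the two are adjacent, and every connected subset of $X$ containing $y$ and the root contains $x$. The rest is first-order. So $\mathcal F$ is definable in MSO₁, and hence in CMSO₂.

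## 3. From circuits to binary trees

**Lemma 2** ([1]). *PIT reduces in logspace to testing whether a variable-free circuit has value $0$.*

*Proof.* Let the circuit have $s$ gates, with variables among $X_1,\dots,X_s$, and put $d=2^s$. By induction, a gate of depth $t$ computes a polynomial of degree at most $2^t$ whose coefficients have absolute values summing to at most $2^{2^t}$. So the output $f$ has degree less than $d$ and coefficients of absolute value less than $2^d$.

Substitute $X_i=2^{d^i}$, which is obtained from $1+1$ by $si$ squarings. Distinct monomials of $f$ become distinct powers of $2^d$. If $f\ne0$, the term with the lowest power is not divisible by the next power of $2^d$, while all other terms are. So the value is nonzero. ∎

**Lemma 3.** *Given a variable-free circuit with $n$ gates and value $z$, one can compute in logspace layered digraphs $D^+$ and $D^-$ such that, for every binary tree $T$,*
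$$\hom(T,D^+)-\hom(T,D^-)=\begin{cases}2^{2^n-1}z&\text{if }T=B_n,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Number the gates $1,\dots,n$, with $n$ the output. Define a quadratic map $Q=(Q_0,\dots,Q_n)$ on $\mathbb Z^{n+1}$ by $Q_0=x_0x_0$ and
$$Q_i=0,\qquad x_0x_0,\qquad x_jx_k,\qquad x_0x_j\pm x_0x_k,$$
according as gate $i$ is $0$, is $1$, is the product of gates $j,k$, or is their sum or difference.

Let $y_0=(1,0,\dots,0)$ and $y_{h+1}=Q(y_h)$. Coordinate $0$ stays equal to $1$. By induction, $y_h(i)$ is the value of gate $i$ once $h$ exceeds the depth of that gate. In particular $y_n(n)=z$.

We build a digraph $D$ with layers $0,\dots,n$. To describe its arcs we give each vertex a label in $\{0,\dots,n\}\times\{\pm1\}$. The labels are not part of the output.

* Layer $0$ is a single vertex, labelled $(0,+1)$.
* Layer $h\ge1$ has one vertex for each $i$, each summand $c\,x_jx_k$ of $Q_i$ as written above (so $c=\pm1$), and each pair $\varepsilon,\delta\in\{\pm1\}$. This vertex is labelled $(i,c\varepsilon\delta)$. It sends one arc to each vertex labelled $(j,\varepsilon)$ in layer $h-1$, and one further arc to each vertex labelled $(k,\delta)$ in layer $h-1$.

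Let $Z_T^h(i,\varepsilon)$ count the homomorphisms $T\to D$ that send the root to a vertex of layer $h$ labelled $(i,\varepsilon)$. Put $\Delta_T^h(i)=Z_T^h(i,+1)-Z_T^h(i,-1)$. We claim that
$$\Delta_T^h=2^{2^h-1}y_h\quad\text{if }T=B_h,\qquad\qquad\Delta_T^h=0\quad\text{otherwise.}\tag{1}$$

This holds for $h=0$, since the vertex of layer $0$ has no outgoing arc. Let $h\ge1$, and let $T_1,\dots,T_r$ be the subtrees at the children of the root, so $r\le2$. By the definition of $D$,
$$\Delta_T^h(i)=\sum_{c\,x_jx_k\text{ in }Q_i}c\sum_{\varepsilon,\delta=\pm1}\varepsilon\delta\prod_{l=1}^r\Bigl(Z_{T_l}^{h-1}(j,\varepsilon)+Z_{T_l}^{h-1}(k,\delta)\Bigr).$$
Expand the product. Because of the factor $\varepsilon\delta$, every term that does not involve both $\varepsilon$ and $\delta$ cancels. If $r\le1$, nothing remains. If $r=2$, what remains is
$$\Delta_T^h(i)=\sum_{c\,x_jx_k\text{ in }Q_i}c\,(u_jv_k+u_kv_j),\qquad\text{where }u=\Delta_{T_1}^{h-1},\ v=\Delta_{T_2}^{h-1}.$$
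By induction this vanishes unless $T_1=T_2=B_{h-1}$. In that case $u=v=2^{2^{h-1}-1}y_{h-1}$, so $\Delta_T^h=2Q(u)=2^{2^h-1}y_h$. This proves (1).

Obtain $D^\pm$ from $D$ by keeping in layer $n$ only the vertices labelled $(n,\pm1)$. Homomorphisms that send the root below layer $n$ are the same for $D^+$ and $D^-$. Hence $\hom(T,D^+)-\hom(T,D^-)=\Delta_T^n(n)$, and (1) gives the stated formula.

Vertices have names of $O(\log n)$ bits, and arcs are found by comparing labels. So the construction takes logarithmic space. ∎

## 4. Wheels remove the directions

**Lemma 4.** *Let $D$ be a layered digraph, and let $T$ be a rooted tree with $m\ge1$ arcs and $\ell$ leaves (childless vertices). Then*
$$\hom(W(T),W(D))=2^m5^\ell\hom(T,D).$$

*Proof.* We first show:

> (∗) In $W(D)$, every cycle $C$ inside the neighbourhood of a vertex $v$ is the rim of an arc leaving $v$.

The neighbourhood of a new vertex $w$ on $R_e$ induces a path $a,x,b$, where $x$ is the hub and $a,b$ are the neighbours of $w$ on $R_e$. A path has no cycle, so $v$ is old, say in layer $h$. Its old neighbours lie in layers $h\pm1$ and so are pairwise non-adjacent. Hence $C$ contains a new vertex $w$; take $e,a,x,b$ as above.

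Now $v$ and the two neighbours of $w$ on $C$ are three distinct neighbours of $w$, and $v$ is adjacent to the other two. Therefore $v=x$, and $C$ contains the edges $aw$ and $wb$. Repeating this along the four new vertices of $R_e$ gives $C=R_e$. This proves (∗).

Consider a homomorphism from a single wheel to $W(D)$ that sends the hub to $v$. It maps the rim into the neighbourhood of $v$, which has no triangle by (∗). It is injective on the rim, since identifying two non-adjacent vertices of a 5-cycle creates a triangle. By (∗) again, it is a hub-preserving isomorphism onto the wheel of a unique arc leaving $v$.

So a homomorphism $W(T)\to W(D)$ assigns an arc $\varphi(e)$ of $D$ to each arc $e\colon x\to y$ of $T$, and it sends $x$ to the tail of $\varphi(e)$. If $y$ is not a leaf, then $y$ is itself a hub, so its image is old. That image must be the head of $\varphi(e)$, the only old vertex on $R_{\varphi(e)}$. Thus $\varphi$ is the arc map of a homomorphism $T\to D$.

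Conversely, fix a homomorphism $T\to D$ with arc map $\varphi$. The isomorphisms $R_e\to R_{\varphi(e)}$ can be chosen independently. There are $10$ choices if the head of $e$ is a leaf. Otherwise the image of the head is prescribed, and there are $2$. The product is $2^m5^\ell$. ∎

**Corollary 5.** *Let $\mathcal T$ be a class of rooted trees that contains the one-arc tree. For layered digraphs $D,D'$, we have $D\equiv_{\mathcal T}D'$ if and only if $W(D)\equiv_{W(\mathcal T)}W(D')$.*

*Proof.* Lemma 4 covers all trees with an arc. In particular, either condition implies that $D$ and $D'$ have equally many arcs. The one-vertex tree is then covered by $|V(W(D))|=|V(D)|+4|E(D)|$. ∎

## 5. Back to PIT

**Lemma 6.** *$\mathrm{HomInd}(\mathcal F)$ reduces in logspace to MTA equivalence.*

*Proof.* For a graph $G$, let $M(u,v)$ count the homomorphisms from the wheel to $G$ that send the hub to $u$ and a fixed rim vertex to $v$. It is computed in logspace by running through the images of the other four vertices.

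Let $f_T(u)$ count the homomorphisms $W(T)\to G$ that send the root to $u$. If the subtrees at the children of the root are $T_1,\dots,T_r$, then
$$f_T(u)=\prod_{l=1}^r\sum_vM(u,v)f_{T_l}(v).$$
This is the recursion of the MTA with state set $V(G)$, one symbol $\sigma_r$ of each arity $r\in\{0,1,2\}$, and weights
$$w(\sigma_r;v_1,\dots,v_r;u)=\prod_{l=1}^rM(u,v_l),\qquad\eta(u)=1.$$
The shapes of its terms are exactly the binary trees, and a term of shape $T$ has value $\hom(W(T),G)$. So $G\equiv_{\mathcal F}H$ if and only if the automata of $G$ and $H$ are equivalent. ∎

**Lemma 7** ([8]). *MTA equivalence reduces in logspace to PIT.*

*Proof.* Take the disjoint union of the two automata and negate the final weights of one. Let the result have $m$ states. We must test whether $\eta\cdot\mu_t=0$ for all terms $t$.

Let $U_h\subseteq\mathbb Q^m$ be spanned by the vectors $\mu_t$ with $t$ of height less than $h$, where constants have height $0$. Then $0=U_0\subseteq U_1\subseteq\cdots$. By multilinearity, $U_h$ determines $U_{h+1}$, so the chain is constant after its first repetition. Counting dimensions, $U_m$ contains every $\mu_t$.

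Put $S_h(p,q)=\sum_{\operatorname{height}(t)<h}\mu_t(p)\mu_t(q)$. The automata are equivalent if and only if
$$\sum_{\operatorname{height}(t)<m}(\eta\cdot\mu_t)^2=\sum_{p,q}\eta(p)\eta(q)S_m(p,q)\tag{2}$$
is zero. We have $S_0=0$ and, writing $r$ for the arity of $\sigma$,
$$S_{h+1}(p,q)=\sum_\sigma\sum_{\bar p,\bar q}w(\sigma;\bar p;p)\,w(\sigma;\bar q;q)\prod_{l=1}^rS_h(p_l,q_l).$$
Only pairs of weights listed in the input contribute. So these equations describe a polynomial-size circuit for (2), with rational constants, which can be written in logspace.

Finally, replace each gate by a numerator and a nonzero denominator, using the usual rules for fractions. Build the integer constants by Horner's rule, and output the numerator of (2). ∎

**Proof of Theorem 1.** By Section 2, $\mathcal F$ is definable and has bounded treewidth. Apply Lemmas 2 and 3 to an instance of PIT. Its polynomial is zero if and only if $D^+\equiv_{\mathcal B}D^-$. By Corollary 5, this holds if and only if $W(D^+)\equiv_{\mathcal F}W(D^-)$. The map $W$ is computable in logspace. With Lemmas 6 and 7 we obtain logspace many-one reductions
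$$\mathrm{PIT}\ \le\ \mathrm{HomInd}(\mathcal F)\ \le\ \text{MTA equivalence}\ \le\ \mathrm{PIT}.\qquad∎$$

The proof of Lemma 6 also works for $\mathcal B$, with $M$ the adjacency matrix of a digraph. So homomorphism indistinguishability of digraphs over $\mathcal B$ is equivalent to PIT as well.

## 6. Bounded pathwidth

This section is not needed for Theorem 1. It shows that the same construction gives Theorems 1.2 and 1.4 of [4].

A *multiplicity word automaton* (MWA) is an MTA with one constant and otherwise only unary symbols. A function is in GapL if it is the number of accepting minus the number of rejecting computations of a nondeterministic logspace, polynomial-time machine. The class $\mathrm{C_=L}$ consists of the zero sets of GapL functions. For membership in $\mathrm{C_=L}$ we use two standard facts.

* The product of a list of binary integers is computable in logspace [5].
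* A given entry of the product of a list of integer matrices is a GapL function, and GapL is closed under logspace reductions and polynomial-length sums (see [2]).

Let $\mathcal P=\{W(P):P\text{ a directed path}\}$. It is MSO₁-definable as in Section 2, with "at most one child". Taking the wheels as bags shows that it has pathwidth at most 5.

**Theorem 8.** *$\mathrm{HomInd}(\mathcal P)$ and MWA equivalence are $\mathrm{C_=L}$-complete under logspace many-one reductions.*

*Proof.* Fix a machine for a language in $\mathrm{C_=L}$. Let it idle after halting, so that all computations on a given input take the same polynomial number $p\ge1$ of steps. Form the layered digraph of time-stamped configurations, keeping at time $0$ only the initial configuration $s$. Let $K^+$ keep only the accepting configurations at time $p$, and let $K^-$ keep only the rejecting ones. Put
$$D^+=K^+\sqcup(K^--s),\qquad D^-=K^-\sqcup(K^+-s).$$

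Let $P$ be the path with $k$ arcs. Then $\hom(P,D^+)-\hom(P,D^-)$ is the number of $k$-arc walks from $s$ in $K^+$ minus that number in $K^-$. This is $0$ for $k\ne p$. For $k=p$ it is the number of accepting minus the number of rejecting computations. By Corollary 5, $\mathrm{HomInd}(\mathcal P)$ is $\mathrm{C_=L}$-hard.

Omitting $\sigma_2$ in Lemma 6 reduces $\mathrm{HomInd}(\mathcal P)$ to MWA equivalence.

It remains to place MWA equivalence in $\mathrm{C_=L}$; as in [4], we use the sum of squares. Form the difference automaton as in Lemma 7, and multiply every weight by the product of all denominators. This takes logarithmic space, makes the weights integers, and scales each value by a nonzero factor. Write the value of a word $a_1\cdots a_k$ as $\alpha M_{a_1}\cdots M_{a_k}\eta$. Then (2) equals
$$\sum_{k<m}(\alpha\otimes\alpha)\Bigl(\sum_aM_a\otimes M_a\Bigr)^k(\eta\otimes\eta).$$
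This is a GapL function, and it vanishes exactly when the automata are equivalent. ∎
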